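\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LV}{\mathcal{L}_V}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Bp}{\mathcal{B}_p}
\newcommand{\ND}{\mathcal{ND}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\um}{\underline{m}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ovd}{\overline{d}}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\di}{div}

\begin{document}

\title{Two-Sided Decay Estimates for Fundamental Matrices of Schr\"odinger Systems with Arbitrary Nonnegative Potentials}
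\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every positive semidefinite matrix potential $V\in L^p_{\rm loc}(\R^n)$, $p>n/2$, we attach a single distance of Agmon type.
For weakly coupled Schr\"odinger systems, we prove that the fundamental matrix decays exponentially in this distance, and that the matching lower bound holds at any given pair of points once a suitable nonnegative term is added to $V$.
No reverse H\"older, noncommutativity or Harnack condition is imposed, and the constants do not depend on $V$.
For a single equation no term is added, so the Shen and Mayboroda--Poggi estimates extend to all such potentials.
For systems the added term cannot be omitted: we construct a bounded, uniformly positive potential whose fundamental matrix vanishes at a pair of points.
We also prove an upper bound for strongly coupled systems, and determine exactly when the upper bound of Davey and Isralowitz holds for weakly coupled ones.
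\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the decay of the fundamental matrix $\Ga^V$ of a system
\begin{equation}\label{op}
\LV=-D_\alpha(A^{\alpha\beta}D_\beta)+V\qquad\text{on }\R^n,\quad n\ge3 .
\end{equation}
The leading coefficients are real, bounded, measurable and uniformly elliptic, and need not be symmetric.
The potential is a \emph{matrix weight}, by which we mean a real, symmetric, positive semidefinite $d\times d$ matrix function with $|V|\in L^p_{\rm loc}$ for some $p>n/2$.
The system is \emph{weakly coupled} if $A^{\alpha\beta}=a^{\alpha\beta}I$, so that $\LV=-\di(a\nabla)+V$.

When $d=1$, Shen \cite{She99} and Mayboroda and Poggi \cite{MP19} proved exponential upper and lower bounds in one and the same Agmon distance.
They assume a reverse H\"older condition or, in \cite{She99}, a scale-invariant Kato condition and a weak doubling condition.
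For general scalar potentials, Poggi \cite{Po21} proved upper bounds in terms of the landscape function, and Grigor'yan and Hansen \cite{GH08} proved lower bounds of a different form.
Random potentials are treated in \cite{DGM23}.
We know of no matching pair of bounds for general potentials.

For systems, the closest work is that of Davey and Isralowitz \cite{DI22}.
Let $V$ belong to their matrix reverse H\"older class $\Bp$ and nondegeneracy class $\ND$ (see Section \ref{RH}).
They define two Agmon distances $\ud\le\ovd$ and show that, for unit vectors $e$,
\begin{equation}\label{DI}
\frac{e^{-C\ovd(x,y,V)}}{|x-y|^{n-2}}\lesssim|\ip{\Ga^V(x,y)e,e}|,
\qquad
|\Ga^V(x,y)|\lesssim\frac{e^{-\eps\ud(x,y,V)}}{|x-y|^{n-2}} .
\end{equation}
The upper bound requires a noncommutativity condition $\NC$.
The lower bound requires a scale-invariant Harnack inequality for the system and a lower bound for $\Ga^0$.
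The two distances are in general not comparable.
Reverse H\"older potentials are also the setting of recent work on unique continuation \cite{Dav26}, and the matrix classes reappear in the spectral study \cite{LPR26}.

We remove the structural conditions on $V$ and use one distance on both sides.
The averages of $V$ are replaced by the capacitary quantity
\begin{equation}\label{Phi}
\Phi(x,r;V)=\inf_{f\in W^{1,2}(B(x,r);\R^d)}\int_{B(x,r)}\Big(|Df|^2+\ip{Vf,f}+\frac{(1-|f|)^2}{|\xi-x|^2}\Big)\frac{d\xi}{|\xi-x|^{n-2}} .
\end{equation}
For a fixed $\eta\in(0,1]$, the auxiliary function $m$ and the step size $\rho$ are given by
\begin{equation}\label{mdef}
\frac1{m(x,V)}=\sup\{r>0:\Phi(x,r;V)<\eta\},\qquad \rho(x)=\frac{\eta}{m(x,V)}\in(0,\infty].
\end{equation}
Points $z,z'$ are \emph{adjacent} if $|z-z'|\le\min\{\rho(z),\rho(z')\}$.
A \emph{chain} is a finite sequence in which consecutive points are adjacent.
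Our Agmon distance $N(x,y,V)$ is the least number of steps in a chain from $x$ to $y$.

The main result is the following (Theorems \ref{upper} and \ref{lower}).
Let $\eta$ be small in terms of $n$ and the ellipticity constants.
Then for every weakly coupled system, every matrix weight $V$, and all $x\ne y$,
\begin{equation}\label{main}
c\,\frac{e^{-CN(x,y,V)}}{|x-y|^{n-2}}\ \le\ \sup_{V'\ge V}|\Ga^{V'}(x,y)|\ \le\ C\,\frac{e^{-cN(x,y,V)}}{|x-y|^{n-2}} .
\end{equation}
The supremum is over matrix weights $V'$, and the constants depend only on $n$, $\eta$ and ellipticity.
Thus $\Ga^V$ obeys the upper bound, and for each individual $V$ no bound that is monotone in the potential can do better, apart from the values of $c$ and $C$.
We add four complements.
\begin{enumerate}
\item If $d=1$, the supremum equals $\Ga^V(x,y)$. So \eqref{main} is a two-sided estimate for the fundamental solution itself (Corollary \ref{scalar}).
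\item If $d=2$, the supremum cannot be removed, whatever distance is used. There is a potential with $I\le V\le CI$ for which the whole fundamental matrix of $-\Delta+V$ vanishes at some pair of points (Proposition \ref{zero}). In particular, the lower bound in \eqref{DI} is false without its Harnack hypothesis.
\item Let $V\in\Bp\cap\ND$. For weakly coupled systems, the upper bound in \eqref{DI} holds if and only if $m$ is comparable to the lower auxiliary function $\um$ of \cite{DI22}, and $\NC$ implies this. After an arbitrarily small perturbation of $V$, a lower bound for the norm holds with $\ud$ in place of $\ovd$ (Theorem \ref{BpThm}).
\item For strongly coupled systems we prove an upper bound for every matrix weight, with a regularized version of $m$ (Theorem \ref{general}). It contains the upper bound in \eqref{DI}.
\end{enumerate}
We do not prove \eqref{main} for strongly coupled systems, and the potential that realizes the lower bound depends on $x$ and $y$.

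The main difficulty is that $m$ need not vary slowly, so the usual covering arguments and Harnack chains are unavailable.
As in \cite{She99,MP19,DI22}, the upper bound combines a Fefferman--Phong inequality with Agmon's method \cite{Agm82}.
We prove that inequality by adapting the change of weights that Wannebo \cite{Wan90} used for Hardy inequalities.
A separate argument across scales near each pole then gives the exact factor $|x-y|^{2-n}$.
The quantity $\Phi$ plays the role of the Wiener integrals of Maz'ya and of Dal Maso and Mosco \cite{DM86}.
For the lower bound, we force solutions to follow a near-minimizer of \eqref{Phi} by penalizing the orthogonal directions, in the spirit of the Born--Oppenheimer approximation.
We then prevent cancellation by choosing, on one ball after another, the better of two small perturbations.

\subsection{Organization of the article}
Section \ref{Ell} collects the elliptic theory that we quote.
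Section \ref{Aux} relates $\rho$ to solutions and chains to paths, and Section \ref{FP} contains the Fefferman--Phong inequality.
The two halves of \eqref{main} are proved in Sections \ref{Up} and \ref{Low}.
Section \ref{RH} treats reverse H\"older matrices, and the appendix gives the counterexample.

\subsection{Notation}
The norm of a $d\times d$ matrix is its operator norm, while $|Df|^2=\sum_i|\nabla f^i|^2$.
We write $\E_V(f)=|Df|^2+\ip{Vf,f}$ and $2^*=\frac{2n}{n-2}$, and we often drop $V$ from $\Phi$, $m$ and $N$.
Paths are rectifiable, and $\int_\gamma$ is taken with respect to arclength.
An average over a single point is the value there.
Unless we say otherwise, $c$, $C$ and the constants implicit in $\lesssim$ and $\simeq$ depend only on $n$, $\eta$ and the ellipticity constants $\lambda,\Lambda$.
Results of \cite{DI22} are numbered as in the arXiv version.

\section{The Elliptic Operator}\label{Ell}

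We assume that $A^{\alpha\beta}_{ij}\xi^j_\beta\xi^i_\alpha\ge\lambda|\xi|^2$ and $|A^{\alpha\beta}_{ij}\xi^j_\beta\zeta^i_\alpha|\le\Lambda|\xi||\zeta|$ for all $\xi,\zeta\in\R^{d\times n}$.
A \emph{solution} is a $W^{1,2}_{\rm loc}$ weak solution of $\LV u=0$.
Testing with $\varphi^2u$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\E_V(\varphi u)\le C\int|\nabla\varphi|^2|u|^2
\end{equation}
for Lipschitz $\varphi$ with compact support in the domain of $u$.

In the rest of this section $\LV$ is weakly coupled.
Let $L=-\di(a\nabla)$ act on scalar functions, and let $G$ be its fundamental solution.
By \cite[Theorem 1.1]{GW82}, $G(x,y)\simeq|x-y|^{2-n}$, and the Green function of $B(x,2r)$ satisfies the same bounds when $|x-y|\le r$.
A nonnegative supersolution $w$ of $L$ in $B(x,3r)$ satisfies the weak Harnack inequality $\fint_{B(x,r)}w\le C\inf_{B(x,r)}w$; see \cite[Theorem 8.18]{GT}.

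The following facts come from \cite[Theorem 6.2, Propositions 7.2 and 7.7]{DI22} and their proofs.
Solutions are continuous, and Kato's inequality $L|u|\le|\LV u|$ holds.
The fundamental matrix exists and is continuous off the diagonal.
The columns of $\Ga^V(\cdot,y)$ are solutions away from $y$, and $\Ga^V(y,x)^T$ is the fundamental matrix of the adjoint system, in which $a^T$ replaces $a$.
For $g\in L^\infty_c$, the function $\int\Ga^V(\cdot,y)g(y)\,dy$ is the Lax--Milgram solution of $\LV u=g$ in $\{u\in L^{2^*}:\int\E_V(u)<\infty\}$.
These facts are stated in \cite{DI22} for $V\in\ND$.
To obtain them in general, apply them to $V+tI$ and let $t\to0$; the size, Caccioppoli and local H\"older estimates are uniform in $t\le1$.

Kato's inequality and the maximum principle give
\begin{equation}\label{dom}
|\Ga^V(x,y)|\le G(x,y)\le C|x-y|^{2-n}.
\end{equation}
If $Z$ is a bounded matrix weight with compact support, uniqueness in the Lax--Milgram theorem gives the identities of integral kernels
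\begin{equation}\label{res}
\Ga^{V+Z}-\Ga^V=-\Ga^{V+Z}Z\,\Ga^V=-\Ga^VZ\,\Ga^{V+Z}.
\end{equation}

\section{Auxiliary Functions and Agmon Distances}\label{Aux}

The function $\Phi$ is nondecreasing in $r$ and in $V$.
Taking $f$ constant in \eqref{Phi} shows that $\Phi(x,r)\to0$ locally uniformly as $r\to0$.
Hence $\rho$ is locally bounded below, $N$ is a finite metric, and
\begin{equation}\label{mono}
N(x,y,V')\ge N(x,y,V)\qquad\text{if }V'\ge V .
\end{equation}

\begin{lem}[Growth lemma]\label{growth}
Let $\LV$ be weakly coupled. There is $\delta_1\in(0,1)$ such that, if $u\not\equiv0$ is a solution in $B(x,3r)$ and $|u(x)|\ge e^{-\delta_1}\sup_{B(x,3r)}|u|$, then $\rho(x)\ge\eta r$.
\end{lem}

\begin{proof}
Normalize the supremum to be $1$.
As in \cite{Caf82} and \cite[Section 7]{DI22}, we use the supersolution $w=1-|u|^2\ge0$.
It satisfies $Lw\ge c\,\E_V(u)$ and $w(x)\le2\delta_1$.
Comparison with Green potentials in $B(x,2r)$, and the weak Harnack inequality, give
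\[
\int_{B(x,r)}\frac{\E_V(u)}{|\xi-x|^{n-2}}\le C\delta_1,\qquad \fint_{B(x,s)}w\le C\delta_1\quad(s\le r).
\]
Put $f=u/\max\{|u|,\frac12\}$, so that $\E_V(f)\le4\E_V(u)$.
If $\delta_1$ is small, then $1-|f|=(1-2|u|)_+$ vanishes on half of each $B(x,s)$.
Poincar\'e's inequality gives $\int_{B(x,s)}(1-|f|)^2\le Cs^2\int_{B(x,s)}|Du|^2$.
Multiply by $s^{-n}$ and sum over $s=2^{-k}r$.
Since $n\ge3$, the last term of \eqref{Phi} is also at most $C\delta_1$.
So $\Phi(x,r)\le C\delta_1<\eta$ for small $\delta_1$.
\end{proof}

We next introduce a weight along which paths can be measured.

\begin{defn}[Bad cubes]
A half-open dyadic cube $Q$, with center $c_Q$ and side $\ell(Q)$, is \textbf{bad} if $\rho<16\sqrt n\,\ell(Q)$ at every point of $Q$. Set
\[
\chi_Q(z)=e^{-|z-c_Q|/\ell(Q)},\qquad \nu_k=\sum_{Q\text{ bad},\ \ell(Q)=2^{-k}}\chi_Q,\qquad \mu=\sum_{k\in\mathbb Z}2^k\nu_k .
\]
Let $\ell(z)\in(0,\infty]$ be the least side of a bad cube containing $z$.
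\end{defn}

We have $\nu_k\le C$.
For large $k$, bad cubes of side $2^{-k}$ avoid the unit neighborhood of a given compact set, on which therefore $\nu_k\le C\exp(-2^{k-1})$.
So $\mu$ is finite and continuous. With $c_n=e^{-\sqrt n/2}$,
\begin{equation}\label{ell}
\ell(z)\ge\frac{\rho(z)}{16\sqrt n},\qquad \mu(z)\ge\frac{c_n}{\ell(z)} .
\end{equation}

\begin{lem}[From paths to chains]\label{paths}
Let $\gamma$ be a path of length $|\gamma|$ from $z_1$ to $z_2$.
For $i=1,2$, suppose that $0<s_i\le\min\{|\gamma|,\ell(z_i)\}$, $|p_i-z_i|\le s_i$ and $\rho(p_i)\ge2\sqrt n\,s_i$. Then
\[
N(p_1,p_2)\le C\Big(1+\int_\gamma\mu+\log\frac{|\gamma|}{s_1}+\log\frac{|\gamma|}{s_2}\Big).
\]
\end{lem}

\begin{proof}
Denote the bracket by $X$.
Parametrize $\gamma$ by arclength on $[0,|\gamma|]$, and put $l(\tau)=\min\{\ell(\gamma(\tau)),|\gamma|\}$.
This function takes finitely many values, all positive.
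Call an interval $I$ \emph{final} if $l\ge|I|$ at both of its endpoints.
Starting from $[0,|\gamma|]$, split each nonfinal interval $I$ at a point $c(I)$ that maximizes $l$ over the middle third of $I$.
This produces a finite binary tree.

We claim that the tree has $O(X)$ nodes.
Charge each nonfinal $I$ to an endpoint $\tau$ with $l(\tau)<|I|$.
The intervals with a given endpoint form at most two nested sequences, whose lengths decrease geometrically.
So $0$ and $|\gamma|$ receive $O(X)$ charges.
The point $c(I)$ is charged only if $l(c(I))<|I|$.
In that case, since $l\le l(c(I))$ on the middle third, the number of its charges is at most
\[
C\Big(1+\log\frac{|I|}{l(c(I))}\Big)\le\frac C{|I|}\int_{I\cap\{l<|I|\}}\Big(1+\log\frac{|I|}{l(\tau)}\Big)d\tau .
\]
The lengths of the intervals containing a given $\tau$ also decrease geometrically.
The sum over $I$ is therefore at most $C\int d\tau/l(\tau)$, which is $O(X)$ by \eqref{ell}.

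For $0<t\le\ell(z)$, the dyadic cube containing $z$ with side in $[t/2,t)$ is not bad.
It contains a point $q(z,t)$ with $|q(z,t)-z|\le\sqrt n\,t$ and $\rho(q(z,t))\ge8\sqrt n\,t$.
Two such points $q(z,t)$ and $q(z',t')$ are adjacent if $|z-z'|\le t$ and $t/3\le t'\le t$.
Hence each final interval $I$ is crossed in one step at the scale $t=|I|$.
At the common endpoint of consecutive final intervals $I,I'$, we change the scale from $|I|$ to $|I'|$ in at most $1+|\log(|I|/|I'|)|$ steps.
This is bounded by a constant times the distance from $I$ to $I'$ in the tree, and these distances add up to at most twice the number of edges.
Finally, $p_i$ is adjacent to $q(z_i,s_i)$, and changing from $s_i$ to the length of the first or last final interval takes $O(X)$ steps.
\end{proof}

\section{A Fefferman-Phong Inequality}\label{FP}

\begin{prop}[Fefferman--Phong inequality]\label{FPprop}
For every matrix weight $V$ and every compactly supported $u\in W^{1,2}(\R^n;\R^d)$,
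\[
\int\mu^2|u|^2\le C(n,\eta)\int\E_V(u).
\]
\end{prop}

\begin{proof}
By density we may assume that $u$ is Lipschitz.
Let $g$ be Lipschitz with compact support, let $Q$ be bad, and put $r=16\sqrt n\,\ell(Q)/\eta$.
For $z\in Q$ we have $\Phi(z,r)\ge\eta$. Testing with $g/|g(z)|$ when $g(z)\neq0$ gives
\[
\eta|g(z)|^2\le\int_{|h|<r}\Big(\frac{\E_V(g)(z+h)}{|h|^{n-2}}+\frac{|g(z+h)-g(z)|^2}{|h|^n}\Big)dh .
\]
Let $Q^*$ be the $r$-neighborhood of $Q$.
Integrating over $Q$ and using $\int_Q|g(\cdot+h)-g|^2\le|h|^2\int_{Q^*}|Dg|^2$, we get $\int_Q|g|^2\le C\ell(Q)^2\int_{Q^*}\E_V(g)$.

We also have
\[
\int\chi_Q|g|^2\le C\int_Q|g|^2+C\ell(Q)^2\int\chi_Q|Dg|^2 .
\]
To see this, take $c_Q=0$ and $\ell(Q)=1$.
For $|\theta|=1$ and $\frac14<\tau<\frac12<t$, Cauchy--Schwarz gives $|g(t\theta)|^2\le2|g(\tau\theta)|^2+4e^{t/2}\int_\tau^t|Dg(s\theta)|^2e^{-s/2}ds$.
Now multiply by $t^{n-1}e^{-t}$ and integrate in $t$, $\tau$ and $\theta$.

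Combining the two inequalities and summing over bad cubes of side $2^{-k}$ gives
\[
4^k\int\nu_k|g|^2\le C\int\nu_k\,\E_V(g).
\]
Let $\omega_k=\sum_{j>k}\nu_j$, so that $|\nabla\omega_k|\le\mu$.
For $0<\beta\le1$, take $g=ue^{-\beta\omega_k/2}$ and sum over $k$:
\begin{equation}\label{wan}
\int|u|^2\sum_k4^k\nu_ke^{-\beta\omega_k}\le C\int\big(\E_V(u)+\beta^2\mu^2|u|^2\big)\sum_k\nu_ke^{-\beta\omega_k}.
\end{equation}
Since $\nu_k=\omega_{k-1}-\omega_k\le C$, the sum on the right is at most $C\int_0^\infty e^{-\beta t}dt=C/\beta$.

At a given point, let $\mathcal K=\{k:\omega_k<1\}$. Then $\sum_{\mathcal K}\nu_k\le C$.
Either $\mathcal K=\mathbb Z$, or $\mathcal K=\{k\ge k_0\}$ and $\sum_{\mathcal K}\nu_k\ge1$.
In the second case $\sum_{k<k_0}2^k\nu_k\le C2^{k_0}\le C\sum_{\mathcal K}2^k\nu_k$.
In both cases Cauchy--Schwarz gives $\mu^2\le C\sum_{\mathcal K}4^k\nu_k$, so the sum on the left of \eqref{wan} is at least $c\mu^2$.
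Therefore
\[
\int\mu^2|u|^2\le\frac C\beta\int\E_V(u)+C\beta\int\mu^2|u|^2 .
\]
The last integral is finite, and we absorb it by taking $\beta$ small.
\end{proof}

\section{Upper Bounds}\label{Up}

\subsection{General systems}

\begin{lem}[Agmon estimate]\label{agmon}
There is $\eps>0$ with the following property.
Let $u$ be a solution in an open set $\Omega$, let $\zeta\in C_c^\infty(\Omega)$, and let $\phi$ be locally Lipschitz with $|\nabla\phi|\le\mu+|\cdot-x|^{-1}$ for some $x$. Then
$\|\zeta e^{\eps\phi}u\|_{2^*}\le C\|e^{\eps\phi}|u|\nabla\zeta\|_2$.
\end{lem}

\begin{proof}
Let $v=\zeta e^{\eps\phi}u$. By \eqref{cacc}, Proposition \ref{FPprop} and Hardy's inequality,
\[
\int\E_V(v)\le C\int e^{2\eps\phi}|u|^2|\nabla\zeta|^2+C\eps^2\int\E_V(v).
\]
Absorb the last term and apply Sobolev's inequality.
\end{proof}

The \emph{$(x,s)$-cost} of a path $\gamma$ is $\int_\gamma\big(\mu+(s+|\cdot-x|)^{-1}\big)$.
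The infimum of the costs of paths from a variable point to a fixed set is an admissible $\phi$ in Lemma \ref{agmon}.
If $\gamma$ starts in $\overline B(x,s)$ and has cost $D$, then $D\ge\int_0^{|\gamma|}(2s+\tau)^{-1}d\tau$, so
\begin{equation}\label{length}
|\gamma|\le2se^D .
\end{equation}

In this subsection we assume the following, with a constant $C_*$ on which other constants may depend.
\begin{itemize}
\item[$(*)$] Every solution in a ball $B(z,r)$ satisfies $|u(z)|\le C_*(\fint_{B(z,r)}|u|^{2^*})^{1/2^*}$. The fundamental matrix exists, its columns are continuous solutions away from the pole, and $|\Ga^V(x,y)|\le C_*|x-y|^{2-n}$.
\end{itemize}
This is what the hypotheses (IB) and (H) provide in \cite{DI22}.
By Section \ref{Ell}, it holds for weakly coupled systems with $C_*=C_*(n,\lambda,\Lambda)$.

\begin{lem}[Upper bound between balls]\label{balls}
Assume $(*)$, and let $0<s,t\le|x-y|/8$. Let $D$ be the infimum of the $(x,s)$-costs of paths from $B(x,s)$ to $B(y,t)$. Then
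$|\Ga^V(x,y)|\le C(st)^{1-n/2}e^{-\eps D}$.
\end{lem}

\begin{proof}
Let $u=\Ga^V(\cdot,y)e$ with $|e|=1$.
Let $\phi$ be the smaller of $D$ and the least cost of reaching $B(y,t)$.
Apply Lemma \ref{agmon} with a standard cutoff that equals $1$ on $B(y,M)\setminus B(y,t)$ and is supported in $B(y,2M)\setminus B(y,t/2)$.
Since $\phi$ is bounded, the outer annulus contributes $O(M^{1-n/2})$.
Letting $M\to\infty$ gives $e^{\eps D}\|u\|_{L^{2^*}(B(x,s))}\le Ct^{1-n/2}$, and $(*)$ finishes the proof.
\end{proof}

For $0<\theta\le1$, define
\[
\frac1{m_\theta(x)}=\sup_z\Big(\frac1{m(z)}-\theta|x-z|\Big),\qquad d_\theta(x,y)=\inf_\gamma\int_\gamma m_\theta ,
\]
where $\gamma$ runs over paths from $x$ to $y$.

\begin{thm}[Exponential upper bound for general systems]\label{general}
Let $V$ be any matrix weight and let \eqref{op} satisfy $(*)$. There are $\theta,c,C>0$, depending only on $n,\eta,\lambda,\Lambda,C_*$, such that
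\[
|\Ga^V(x,y)|\le C\frac{e^{-c\,d_\theta(x,y)}}{|x-y|^{n-2}}\qquad\text{for all }x\ne y .
\]
\end{thm}

\begin{proof}
If $m_\theta$ vanishes at one point, then $d_\theta\equiv0$ and $(*)$ suffices.
Otherwise $1/m_\theta$ is $\theta$-Lipschitz.
Let $Q\ni z$ be the dyadic cube with $1/m_\theta(z)\le\ell(Q)<2/m_\theta(z)$.
On $Q$ we have $\rho\le1/m\le(1+\sqrt n)\ell(Q)$, so $Q$ is bad.
Hence $\mu\ge\frac12c_nm_\theta$.

Write $R=|x-y|$ and $D=d_\theta(x,y)$.
Put $s=\min\{R/8,1/(2m_\theta(x))\}$, and define $t$ in the same way at $y$.
Every path from $B(x,s)$ to $B(y,t)$ has $\int_\gamma m_\theta\ge D-2$.
The Lipschitz bound gives $D\ge\theta^{-1}\log(1+\theta Rm_\theta(x))$, so $R/s\le8\theta^{-1}e^{\theta D}$, and likewise for $t$.
Lemma \ref{balls} now gives
\[
|\Ga^V(x,y)|\le C(\theta R)^{2-n}\exp\big((n-2)\theta D-\tfrac12\eps c_nD\big).
\]
Take $\theta=\min\{1,\eps c_n/(4n)\}$.
\end{proof}

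\subsection{Weakly coupled systems}
From here on $\LV$ is weakly coupled.
Let $u$ be a bounded solution in $B(x,R)$ with $u(x)\ne0$.
Put $K=7\sqrt n/\eta$ and $F(t)=\log\sup_{B(x,t)}|u|$, a continuous nondecreasing function on $(0,R]$.
For $Kt\le R$, let
\[
T(t)=\{z\in\overline B(x,t):\ \log|u(z)|\ge F(Kt)-\delta_1\}.
\]
By Lemma \ref{growth},
\begin{equation}\label{Trho}
\rho\ge2\sqrt n\,t\quad\text{on }T(t).
\end{equation}
In particular, any two points of $T(t)$ are adjacent.

Let $\delta\in(0,\delta_1]$, and call $t$ \emph{flat} if $F(Kt)-F(t)\le\delta$.
The weak Harnack inequality for $1-e^{-2F(Kt)}|u|^2$ shows that
\begin{equation}\label{Tbig}
|B(x,t)\setminus T(t)|\le C\delta\,|B(x,t)|\qquad\text{if $t$ is flat}.
\end{equation}
We always take $\delta$ so small that $C\delta\le\frac12$ here.

\begin{lem}[Landing lemma]\label{landing}
Let $H\ge1$ and $\sigma=c_n/(8H)$, and let $\delta$ be small in terms of $H$.
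Let $t_i=K^{i-1}t_1$ for $1\le i\le J$, where $Kt_J\le R$ and $F(Kt_J)-F(t_1)\le\delta J/4$.
Let $\gamma$ be a path from $B(x,t_1/2)$ to the complement of $B(x,t_J)$ with $\int_\gamma\mu\le HJ$.
Then, for at least $J/2$ indices $i$, the scale $t_i$ is flat and there are $z\in\gamma$ and $p\in T(t_i)$ with
\[
t_i/2<|z-x|<t_i,\qquad \ell(z)\ge\sigma t_i,\qquad |p-z|\le\sigma t_i .
\]
\end{lem}

\begin{proof}
At most $J/4$ of the scales are not flat.
At most $J/4$ of the disjoint annuli $\{t_i/2<|\cdot-x|<t_i\}$ contribute more than $4H$ to $\int_\gamma\mu$.
For each remaining $i$, the annulus contains a point $z\in\gamma$ with $\mu(z)\le8H/t_i$, and then $\ell(z)\ge\sigma t_i$ by \eqref{ell}.
If $\delta\le c\sigma^n$, then \eqref{Tbig} provides $p$.
\end{proof}

We use this lemma twice.
Both times $H$ is bounded in terms of $n,\eta,\lambda,\Lambda$, independently of $\delta$.
We fix $H$ to be the larger of the two bounds, and then fix $\delta$.

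\begin{lem}[Escape lemma]\label{escape}
Suppose that $|u|\le e^S|u(x)|$ in $B(x,R)$, where $S\ge1$.
Then there is a chain with at most $CS$ points from $x$ to a point outside $B(x,Re^{-CS})$.
\end{lem}

\begin{proof}
Every sufficiently small $t$ is flat and has $x\in T(t)$.
We start from such a scale and repeat the following step.

Given a flat $t$, let $s\in[t,R/K]$ be the largest number with $F(Ks)\le F(t)+\delta$.
Then $s$ is flat, and a maximum point of $|u|$ on $\overline B(x,t)$ lies in $T(t)\cap T(s)$.
Let $J\ge1$ be the least integer such that
\[
\text{either}\quad K^{2J+2}s>R\qquad\text{or}\qquad F(K^{2J+2}s)-F(s)\le\delta J/4 .
\]
In the first case we stop. By minimality $\delta(J-1)/4\le S$, so that $s\ge Re^{-CS}$.

In the second case, put $s'=K^{2J+1}s$.
Let $\phi$ be the least $(x,s)$-cost of reaching the complement of $B(x,s')$.
Apply Lemma \ref{agmon} with a cutoff equal to $1$ on $B(x,s')$ and supported in $B(x,2s')$.
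By \eqref{Tbig},
\[
s^{\frac{n-2}2}e^{F(s)}\exp\Big(\eps\inf_{T(s)}\phi\Big)\le C(s')^{\frac{n-2}2}e^{F(2s')} .
\]
So there is a path of cost at most $HJ$ from a point $z_1\in T(s)$ to the complement of $B(x,s')$.
Apply Lemma \ref{landing} to the scales $K^{J+1}s,\dots,K^{2J}s$.
We get a flat $t'\ge K^{J+1}s$, a point $z_2$ on the path, and a nearby point $p_2\in T(t')$.
Apply Lemma \ref{paths} to the part of the path from $z_1$ to $z_2$, with $p_1=z_1$, $s_1=s/8$ and $s_2=\sigma t'$.
Its hypotheses follow from \eqref{ell} and \eqref{Trho}, and with \eqref{length} it gives $N(z_1,p_2)\le CJ$.
Hence every point of $T(t)$ is within $CJ$ steps of every point of $T(t')$.

Since $Ks<R$, we have $F(t')-F(t)\ge F(Ks)-F(t)=\delta$.
With $J'=\lfloor(J-1)/2\rfloor$ we have $t'\ge K^{2J'+2}s$, so minimality of $J$ also gives $F(t')-F(t)\ge\delta J'/4$.
Thus $J\le C(F(t')-F(t))$. We now repeat the step with $t'$ in place of $t$.

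The total increase of $F$ is at most $S$.
So the process stops, and at the last scale $s\ge Re^{-CS}$ every point of $T(s)$ is within $CS$ steps of $x$.
By \eqref{Tbig}, $T(s)$ is not contained in $B(x,s/2)$.
\end{proof}

\begin{thm}[Exponential upper bound]\label{upper}
Let $\LV$ be weakly coupled, with $V$ any matrix weight. There are $c,C>0$, depending only on $n,\eta,\lambda,\Lambda$, such that
\[
|\Ga^V(x,y)|\le C\frac{e^{-cN(x,y,V)}}{|x-y|^{n-2}}\qquad\text{for all }x\ne y.
\]
\end{thm}

\begin{proof}
Let $R=|x-y|$, and assume that $\Ga^V(x,y)\ne0$.
Choose unit vectors with $\ip{\Ga^V(x,y)e,e'}=|\Ga^V(x,y)|$.
Put $u=\Ga^V(\cdot,y)e$ on $B(x,R/2)$ and $u^*=\Ga^V(x,\cdot)^Te'$ on $B(y,R/2)$.
Define $S$ by $|\Ga^V(x,y)|=C_1e^{-S}R^{2-n}$.
By \eqref{dom}, we can fix $C_1$ so that $S\ge1$, $|u|\le e^S|u(x)|$ and $|u^*|\le e^S|u^*(y)|$.
We must show that $N(x,y)\le CS$.

Let $J=\lceil C_2S\rceil$, with $C_2\ge4/\delta$ large. Put $s=K^{-2J-1}R$ and $t_i=K^is$ for $1\le i\le J$.
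Since $S\le J$, Lemma \ref{balls} gives a path $\gamma$ from $B(x,s)$ to $B(y,s)$ of $(x,s)$-cost at most $HJ$.
Lemma \ref{landing} applies to $u$ and $\gamma$, and gives at least $J/2$ indices $i$.

If $C_2$ is large, the chain given by Lemma \ref{escape} has fewer than $J/2$ points and ends outside $\overline B(x,3t_J)$.
So for one of these indices it has no point in $\{t_i<|\cdot-x|\le3t_i\}$.
It therefore crosses this annulus in one step, from a point $q\in\overline B(x,t_i)$ with $\rho(q)\ge2t_i$.
Let $z_1\in\gamma$ and $p_1\in T(t_i)$ be given by Lemma \ref{landing} for this index.
By \eqref{Trho}, $q$ is adjacent to $p_1$. Hence $N(x,p_1)\le CS$.

The adjoint system has the same $\rho$ and $\mu$.
So the same argument for $u^*$ gives $z_2\in\gamma$ and $p_2$ near $y$, with $N(y,p_2)\le CS$.
Lemma \ref{paths} and \eqref{length}, applied to the part of $\gamma$ between $z_1$ and $z_2$, give $N(p_1,p_2)\le CJ\le CS$.
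\end{proof}

\section{Lower Bounds}\label{Low}

In this section $\LV$ is weakly coupled, and constants do not depend on $\eta$.
For a matrix weight $U$ and a vector field $f$ with $|f|\le1$, define the \emph{defect}
\[
\Df^U_f(p,q)=G(p,q)-\ip{\Ga^U(p,q)f(q),f(p)} .
\]
It is nonnegative by \eqref{dom}.

We call $f\in W^{1,2}(B(z,r);\R^d)$ an \emph{$\eta$-guide} on $B(z,r)$ if $|f|\le1$ and there is a function $b\in W^{1,2}(B(z,r))$ with $0\le b\le1$, with $b=1$ where $|f|<1$, and with
\[
\int_{B(z,r)}\Big(\E_V(f)+|\nabla b|^2+\frac{b^2}{|\xi-z|^2}\Big)\frac{d\xi}{|\xi-z|^{n-2}}\le8\eta .
\]
An $\eta$-guide exists whenever $r<1/m(z)$.
Indeed, take $f_0$ for which the integral in \eqref{Phi} is less than $\eta$, and put $f=f_0/\max\{|f_0|,\frac12\}$ and $b=\min\{1,2(1-|f_0|)_+\}$.

\begin{lem}[Transmission lemma]\label{trans}
Let $0<s\le r$, $\Theta\ge8$ and $\eta,\kappa\in(0,1]$. Let $f$ be an $\eta$-guide on $B(z,\Theta r)$.
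Let $U=V+Z$ for a matrix weight $Z$, and put
$\beta=\int_{B(z,\Theta r)}\ip{Zf,f}(s+|\xi-z|)^{2-n}d\xi$.
Assume that either $f$ is constant, or
\begin{equation}\label{pen}
Z\ge\kappa|\xi-z|^{-2}(I-f\otimes f)\qquad\text{for }s<|\xi-z|<r .
\end{equation}
Then
\[
\fint_{B(z,s)}\fint_{B(z,r)}\big(\Df^U_f(p,q)+\Df^U_f(q,p)\big)\,dq\,dp\le C\Big(\Theta^{2-n}+\sqrt\beta+\sqrt{\eta/\kappa}\Big)r^{2-n}.
\]
If $f$ is constant, this also holds for $s=0$.
\end{lem}

Note that \eqref{pen} is vacuous if $s=r$.

\begin{proof}
The case $s=0$ follows from the others by Fatou's lemma.
The term $\Df^U_f(q,p)$ is the defect of the adjoint system, so we only treat $\Df^U_f(p,q)$.
By scaling, take $z=0$ and $r=1$, and write $B_t=B(0,t)$. Put
\[
u=\int_{B_1}\Ga^U(\cdot,q)f(q)\,dq,\qquad g=\fint_{B_s}G(p,\cdot)\,dp .
\]
Then $|u|\le C(1+|\xi|)^{2-n}$ and $g\simeq(s+|\xi|)^{2-n}$, and $\int a\nabla\varphi\cdot\nabla g=\fint_{B_s}\varphi$ for scalar $\varphi\in L^{2^*}$ with $\nabla\varphi\in L^2$.
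Write $\mathcal B(u,v)=\sum_ia\nabla u^i\cdot\nabla v^i+\ip{Uu,v}$.
Testing the equation for $u$ with $gu$ gives $\int g\,\mathcal B(u,u)+\frac12\fint_{B_s}|u|^2=\int_{B_1}g\ip{f,u}$. Hence
\begin{equation}\label{apriori}
\int g\,\E_U(u)\le C .
\end{equation}

Let $\zeta$ be a standard cutoff, equal to $1$ on $B_{\Theta/2}$ and supported in $B_\Theta$.
Test the equation for $u$ with $\zeta gf$, test the equation for $g$ with $\zeta\ip{u,f}$, and subtract.
With $\ip{u,Df}=\sum_iu^i\nabla f^i$, this gives
\begin{align*}
\fint_{B_s}\int_{B_1}\Df^U_f&=\int_{B_1}g-\fint_{B_s}\ip{u,f}\\
&=\int_{B_1}g(1-|f|^2)+\int\zeta g\,\mathcal B(u,f)\\
&\quad+\int\big(g\,a\ip{f,Du}\cdot\nabla\zeta-\ip{u,f}\,a\nabla\zeta\cdot\nabla g\big)-\int\zeta\,a\ip{u,Df}\cdot\nabla g .
\end{align*}
The first term is at most $\int_{B_1}gb^2\le C\eta$.
The second is at most $C\sqrt{\eta+\beta}$, by \eqref{apriori} and Cauchy--Schwarz.
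The third is at most $C\Theta^{2-n}$, by the size bounds and the Caccioppoli inequalities for $u$ and $g$ near $B_\Theta\setminus B_{\Theta/2}$.
The fourth vanishes if $f$ is constant.

It remains to bound the fourth term under \eqref{pen}.
Let $h=|u-\ip{u,f}f|+b$.
Almost everywhere on $\{|f|=1\}$ we have $\ip{f,Df}=0$, and elsewhere $b=1$. So $|\ip{u,Df}|\le Ch|Df|$.
Since $g$ is a positive supersolution of the adjoint of $L$, testing with $\varphi^2/g$ gives $\int\varphi^2|\nabla\log g|^2\le C\int|\nabla\varphi|^2$.
We take $\varphi=\zeta h(s+|\xi|)^{1-n/2}$ and get
\[
\int\zeta^2h^2\frac{|\nabla g|^2}g\le C\int_{B_\Theta}g\Big(|\nabla h|^2+\frac{h^2}{(s+|\xi|)^2}\Big).
\]
The gradient term is bounded by a constant, because $|\nabla h|\le C(|Du|+|Df|+|\nabla b|)$.
The other term is bounded by a constant on $B_s$ and outside $B_1$, because $h\le C$.
On $B_1\setminus B_s$, \eqref{pen} gives
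\[
|u-\ip{u,f}f|^2\le|u|^2-\ip{u,f}^2\le\kappa^{-1}|\xi|^2\ip{Uu,u}.
\]
So, by \eqref{apriori}, the whole right side is at most $C/\kappa$.
Since $\int_{B_\Theta}g|Df|^2\le C\eta$, Cauchy--Schwarz bounds the fourth term by $C\sqrt{\eta/\kappa}$.
\end{proof}

The next lemma takes the place of a Harnack chain.

\begin{lem}[Relay lemma]\label{relay}
Let $U$ be a matrix weight, $x\ne y$, and $C_0\ge1$. Let $B_0,\dots,B_M$ be balls with radii $r_0,\dots,r_M$.
Put $B_{-1}=\{y\}$, $B_{M+1}=\{x\}$, $r_{-1}=r_{M+1}=0$ and $w_j=\max\{r_j,r_{j+1}\}^{2-n}$.
Assume that, for $-1\le j\le M$:
\begin{itemize}
\item[(a)] $G\ge w_j/C_0$ on $B_{j+1}\times B_j$, and if $j\ge0$, then $\fint_{B_{j+1}}G(p,q)\,dp\le C_0w_j$ for $q\in2B_j$;
\item[(b)] there is a field $f_j$ with $|f_j|\le1$ and $\fint_{B_{j+1}}\fint_{B_j}\Df^U_{f_j}(p,q)\,dq\,dp\le w_j/(8C_0)$.
\end{itemize}
Then for $0<\kappa\le\kappa_0$ there is a matrix weight $Z\le\kappa\sum_{j=0}^Mr_j^{-2}\one_{B_j}I$ with
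\[
|\Ga^{U+Z}(x,y)|\ge(c\kappa)^{M+1}\,r_0^{2-n}\prod_{j=0}^Mr_j^{n-2}w_j .
\]
Here $\kappa_0$ and $c$ depend only on $n,\lambda,\Lambda,C_0$.
\end{lem}

\begin{proof}
For $0\le j\le M$, let $T_j$ be the set of $q\in B_j$ with $\fint_{B_{j+1}}\Df^U_{f_j}(p,q)\,dp\le w_j/(4C_0)$.
By (b), $|T_j|\ge|B_j|/2$.
Define vector measures $d\psi_{j}=|B_j|^{-1}\one_{T_j}f_{j-1}\,dp$ for $j\le M$, and $\psi_{M+1}=f_M(x)\delta_x$.
For a matrix weight $W$, put
\[
u^W=\Ga^W(\cdot,y)f_{-1}(y),\qquad h_j^W(q)=\int\Ga^W(p,q)^Td\psi_{j+1}(p),\qquad \Am_j(W)=\frac1{|B_j|}\int_{T_j}|u^W|,
\]
and $\Am_{M+1}(W)=|u^W(x)|$.
By (a) and \eqref{dom}, $|h_j^W|\le C_0w_j$ on $2B_j$ for every $W$.
On $T_j$ we have
\[
|h_j^U|\ge\ip{h_j^U,f_j}\ge\frac{w_j}{2C_0}-\frac{w_j}{4C_0}=\frac{w_j}{4C_0}.
\]
In the same way, $\Am_0(U)\ge r_0^{2-n}/(4C_0)$.

We modify the weight in stages, beginning at stage $0$ with $W=U$.
Stage $j$ will select an index $l\in[j,M]$ and pass to stage $l+1$.
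It will replace $W$ by a weight $W'$ with $0\le W'-W\le\kappa r_j^{-2}\one_{B_j}I$ and
\begin{align}
\Am_{l+1}(W')&\ge c\kappa\,2^{-n(l-j)}\min\{r_j,r_l\}^{n-2}w_l\,\Am_j(W),\label{gain}\\
|h_k^{W'}-h_k^W|&\le C\kappa\,4^{j-k}w_k\quad\text{on }B_k,\text{ for }l<k\le M.\label{harm}
\end{align}
This proves the lemma.
Indeed, $r_k^{n-2}w_k\le1$ and $r_{k+1}^{n-2}w_k\le1$, so $\min\{r_j,r_l\}^{n-2}w_l\ge\prod_{k=j}^lr_k^{n-2}w_k$, and we multiply the inequalities \eqref{gain} until the index $M+1$ is reached.

Consider stage $j$. If $\kappa$ is small, then \eqref{harm} for the earlier stages shows that $|h_j^W|\ge w_j/(8C_0)$ on $T_j$.
Write $\Am=\Am_j(W)>0$, $u=u^W$ and $E=\{q\in T_j:|u(q)|\ge\Am/2\}$. Then $\int_E|u|\ge\Am|B_j|/2$.
Let $l$ be the largest index in $(j,M]$ for which
\begin{equation}\label{jump}
r_j^{-2}\int_E|h_l^W|\ge2^{-n(l-j)}\min\{r_j,r_l\}^{n-2}w_l ,
\end{equation}
and put $\vartheta=\Am\one_E/(2|u|)$.
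If there is no such index, put $l=j$ and $\vartheta=\one_E$.
In both cases $0\le\vartheta\le\one_E$ and, with $h=h_l^W$,
\begin{equation}\label{X}
X:=r_j^{-2}\int\vartheta|h||u|\ge c\,2^{-n(l-j)}\min\{r_j,r_l\}^{n-2}w_l\,\Am .
\end{equation}

At each point of $E$ where $h\ne0$, let $P_\pm$ be the orthogonal projection onto the span of $h/|h|\pm u/|u|$. Elsewhere let $P_\pm=0$.
Then $\ip{h,P_\pm u}=\frac12(\ip{h,u}\pm|h||u|)$ on $E$.
Put $W_\pm=W+\kappa r_j^{-2}\vartheta P_\pm$.
By \eqref{res} and \eqref{dom}, for every $k$,
\begin{equation}\label{dh}
|h_k^{W_\pm}(q)-h_k^W(q)|\le C\kappa r_j^{-2}\int_E\frac{|h_k^W(\xi)|}{|q-\xi|^{n-2}}\,d\xi .
\end{equation}
It follows that $r_j^{-2}\int\vartheta|h_l^{W_\pm}-h||u|\le C\kappa X\le X/4$ for small $\kappa$.
If $l=j$, this is because $|h|\simeq w_j$ on $E$.
If $l>j$, then $\vartheta|u|$ is constant on $E$, and we integrate \eqref{dh} over $q\in E$.
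By \eqref{res} again,
\[
\int\ip{u^{W_-}-u^{W_+},d\psi_{l+1}}=\kappa r_j^{-2}\int\vartheta\big(\ip{h_l^{W_+},P_+u}-\ip{h_l^{W_-},P_-u}\big)\ge\frac{\kappa X}2 .
\]
So one of the two weights $W_\pm$ has $\Am_{l+1}\ge\kappa X/4$. We take it as $W'$, and \eqref{gain} follows from \eqref{X}.

Finally let $k>l$ and $q\in B_k$, so that \eqref{jump} fails for $k$.
Split the integral in \eqref{dh} at $|q-\xi|=2^{j-k}\min\{r_j,r_k\}$.
Use $|h_k^W|\le C_0w_k$ on the inner part, and the failure of \eqref{jump} on the outer part.
Each part contributes at most $C\kappa4^{j-k}w_k$, which is \eqref{harm}.
\end{proof}

To apply these lemmas we turn a shortest chain into a sequence of balls.
Two balls $B(z,t)$ and $B(z',t')$, in either order, form a \emph{short link} if $t/2\le t'\le t\le\rho(z)$ and $|z-z'|\le t$.

\begin{lem}[Counting short links]\label{links}
Let $x_i,\dots,x_j$, with $i<j$, be a shortest chain between its endpoints.
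Let $t\le\rho(x_i)$ and $t'\le\rho(x_j)$, and let $D$ be at least $t$, $t'$ and the diameter of the chain.
Then $B(x_i,t)$ and $B(x_j,t')$ are joined by at most $C\big(j-i+\log(D/t)+\log(D/t')\big)$ short links.
\end{lem}

\begin{proof}
Let $\tau_k=\min\{\rho(x_k),D\}$.
We pass through the balls $B(x_k,\tau_k)$, changing the center from $x_k$ to $x_{k+1}$ at the radius $\min\{\tau_k,\tau_{k+1}\}$.
So it suffices to bound
\[
\sum_k\Big|\log\frac{\tau_{k+1}}{\tau_k}\Big|=\int_0^D\#\{k:\text{exactly one of }\tau_k,\tau_{k+1}\text{ is less than }\tau\}\,\frac{d\tau}\tau .
\]
For fixed $\tau$, consider the maximal blocks of consecutive indices with $\tau_k<\tau$.
Blocks containing $i$ or $j$ contribute at most $\log(D/t)+\log(D/t')$ to the integral.
Any other block lies between two points where $\rho\ge\tau$.
These points are not adjacent, since the chain is shortest, so they are more than $\tau$ apart.
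Hence $2\sum_{\rm block}\tau_k>\tau$.
Such blocks therefore contribute at most $\int_0^D4\tau^{-2}\sum_{i<k<j,\ \tau_k<\tau}\tau_k\,d\tau\le4(j-i)$.
\end{proof}

\begin{thm}[Exponential lower bound]\label{lower}
There are $\eta_0,c,C>0$, depending only on $n,\lambda,\Lambda$, with the following property.
Let $\eta\le\eta_0$, and let $\LV$ be weakly coupled, with $V$ any matrix weight.
For all $x\ne y$ there is a bounded, compactly supported matrix weight $Z$ such that
\[
|\Ga^{V+Z}(x,y)|\ge c\,\frac{e^{-CN(x,y,V)}}{|x-y|^{n-2}} .
\]
\end{thm}

\begin{proof}
We will choose $\Theta$ large, then $\kappa$ small, and then $\eta_0<1/(2\Theta)$ small.
Thus an $\eta$-guide exists on $B(z,\Theta r)$ for every finite $r\le2\rho(z)$.
Let $R=|x-y|$, and let $x=x_0,\dots,x_N=y$ be a shortest chain.

\emph{Step 1: the sequence of balls.}
Put $\sigma_i=\max_{k\le i}|x_k-x|$. We first note that $\sigma_N\le3^{N+1}R$.
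Indeed, for some $t=3^kR$ with $0\le k\le N$, the annulus $\{t<|\cdot-x|\le3t\}$ contains no point of the chain.
If the chain went beyond it, then it would leave and reenter $\overline B(x,t)$ at two nonconsecutive points where $\rho\ge2t$. These points would be adjacent, which is impossible.

Call $i<N$ a \emph{jump} if $32\sigma_i<\min\{\sigma_{i+1},R\}$. In particular, $0$ is a jump.
For a jump $i$, put $\bar s_i=\min\{\sigma_{i+1},R\}/8$, and note that $\bar s_i\le|x_{i+1}-x_i|\le\rho(x_i)$.
Put $s_i=4\sigma_i<\bar s_i$ if $i\ge1$.
Make the same definitions for the reversed chain, seen from $y$.
For both chains, take the same $s_0>0$, smaller than both values of $\bar s_0$, and so small that a constant unit vector is an $\eta$-guide on $B(x,\Theta s_0)$ and on $B(y,\Theta s_0)$.

The balls $B(x_i,s_i)$ and $B(x_i,\bar s_i)$ of a jump form a \emph{long link}.
The annulus $\Omega_i=\{s_i<|\cdot-x_i|<\bar s_i\}$ lies in $\{3\sigma_i<|\cdot-x|<\min\{\sigma_{i+1},R\}/4\}$.
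So all these annuli, at $x$ and at $y$, are disjoint. They do not meet $B(x,s_0)$ or $B(y,s_0)$.

At an index that is not a jump, $\min\{\sigma_i,R\}$ grows by a factor of at most $32$.
So if $i<i'$ are consecutive jumps, then $\bar s_i<s_{i'}\le32^{i'-i}\bar s_i$.
Lemma \ref{links}, with $D=s_{i'}$, joins $B(x_i,\bar s_i)$ to $B(x_{i'},s_{i'})$ by $C(i'-i)$ short links.
Similarly, the last jump $i$ has $\bar s_i\ge32^{-N}R$.
Up to this index the chain stays in $B(x,R/32)$, so it precedes the last jump seen from $y$.
Lemma \ref{links}, with $D=2\sigma_N$, joins the outer balls of these two jumps by $CN$ short links.

Reading from $y$ to $x$, we obtain balls $B(z_j,t_j)$, $0\le j\le M$, with $M\le CN$.
They run from $B(y,s_0)$ to $B(x,s_0)$, and consecutive balls form short or long links.
Fix a unit vector $v\in\R^n$, and put $r_j=t_j/8$ and $B_j=B(z_j+\frac12t_jv,r_j)$.
Since $2B_j\subset\{t_j/4<|\cdot-z_j|<t_j\}$ and $G(p,q)\simeq|p-q|^{2-n}$, condition (a) of Lemma \ref{relay} holds with $C_0=C_0(n,\lambda,\Lambda)$.

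\emph{Step 2: the defects.}
For each jump, at $x$ or at $y$, take an $\eta$-guide $f_i$ on $B(x_i,\Theta\bar s_i)$.
Let $Z_0=\kappa|\xi-x_i|^{-2}(I-f_i\otimes f_i)$ on $\Omega_i$, and $Z_0=0$ outside these annuli.
Then $Z_0$ is bounded and
\begin{equation}\label{Z0}
0\le Z_0\le2\kappa\big(|\xi-x|^{-2}+|\xi-y|^{-2}\big)I .
\end{equation}
We apply Lemma \ref{trans} to $U=V+Z_0$ in three ways.
\begin{itemize}
\item For a short link, use an $\eta$-guide centered at $z$, and $s=r=2t$.
\item For a long link, use $f_i$, with $s=s_i$ and $r=\bar s_i$.
\item At $x$ and at $y$, use a constant unit vector, with $s=0$ and $r=s_0$.
\end{itemize}
In each case $\beta\le C\kappa\log\Theta$.
Indeed, by \eqref{Z0}, the ball of radius $s$ and each dyadic annulus between the radii $r$ and $\Theta r$ contribute at most $C\kappa$.
Between the radii $s$ and $r$ only a long link contributes, and there $\ip{Z_0f_i,f_i}\le\kappa b^2|\xi-x_i|^{-2}$.
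The defect is nonnegative, so we may restrict the averages to the balls $B_j$ at the cost of a constant.
The average in condition (b) is thus at most
\[
C\big(\Theta^{2-n}+\sqrt{\kappa\log\Theta}+\sqrt{\eta/\kappa}\big)w_j .
\]
We choose $\Theta$, $\kappa\le\kappa_0$ and $\eta_0$, in this order, so that (b) holds.

\emph{Step 3: the product.}
The factor $r_j^{n-2}w_j$ is at least $2^{2-n}$ for a short link.
It equals $1$ for a long link at $x$ and for $j=M$.
For a long link at $y$ it equals $(s_i/\bar s_i)^{n-2}$.
The intervals $(s_i,\bar s_i)$ at $y$ are disjoint subintervals of $(s_0,R)$, so these last factors have product at least $(s_0/R)^{n-2}$.
Since $r_0=s_0/8$, Lemma \ref{relay} gives $Z_1$ with $|\Ga^{V+Z_0+Z_1}(x,y)|\ge c^{M+1}R^{2-n}$.
\end{proof}

Theorems \ref{upper} and \ref{lower}, together with \eqref{mono}, prove \eqref{main}.
The middle term of \eqref{main} does not involve $\eta$, so any two values $\eta\le\eta_0$ give comparable distances.

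\begin{cor}[Two-sided bound for a single equation]\label{scalar}
Let $d=1$, $\eta\le\eta_0$, and $0\le V\in L^p_{\rm loc}(\R^n)$ for some $p>n/2$. Then
\[
c\,\frac{e^{-CN(x,y,V)}}{|x-y|^{n-2}}\le\Ga^V(x,y)\le C\,\frac{e^{-cN(x,y,V)}}{|x-y|^{n-2}}\qquad\text{for all }x\neq y,
\]
with constants that depend only on $n,\eta,\lambda,\Lambda$.
\end{cor}

\begin{proof}
Scalar fundamental solutions are nonnegative, so \eqref{res} gives $\Ga^{V+Z}\le\Ga^V$.
\end{proof}

\section{Reverse H\"older Matrices}\label{RH}

We recall the setting of \cite{DI22}.
A matrix weight is in $\Bp$ if $(\fint_Q\ip{Ve,e}^p)^{1/p}\le C_V\fint_Q\ip{Ve,e}$ for all cubes $Q$ and vectors $e$.
It is in $\ND$ if $\int_EV$ is positive definite whenever $|E|>0$.
Let $V\in\Bp\cap\ND$ with $p>n/2$, and let $Q(x,r)$ be the cube with center $x$ and side $2r$.
Then $1/\um(x)$ is the largest $r$ for which the least eigenvalue of $r^{2-n}\int_{Q(x,r)}V$ is at most $1$, and $\ud(x,y)=\inf_\gamma\int_\gamma\um$.
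The condition $\NC$ asks that $\int_QV^{1/2}(\int_QV)^{-1}V^{1/2}\ge N_VI$, with $N_V>0$, for all $Q=Q(x,1/\um(x))$.

In this section constants may also depend on $d$, $p$ and $V$.
By \cite[Lemma 3.7]{DI22}, $\um(z)\simeq\um(x)$ when $|z-x|\lesssim1/\um(x)$, and for some $\alpha\in(0,1)$,
\begin{equation}\label{umlow}
\um(z)\gtrsim\um(x)\big(1+|z-x|\um(x)\big)^{\alpha-1},\qquad\text{whence}\qquad 1+\ud(x,z)\gtrsim\big(|z-x|\um(x)\big)^\alpha .
\end{equation}
Summing the growth estimate \cite[Lemma 2.6]{DI22} over dyadic scales gives, for each $x$, a unit vector $e$ with
\begin{equation}\label{kato}
\int_{B(x,r)}\frac{\ip{Ve,e}}{|\xi-x|^{n-2}}\,d\xi\lesssim\big(r\,\um(x)\big)^{2-n/p}\qquad\text{for }r\le1/\um(x).
\end{equation}
If also $V\in\NC$, then $\int\um^2|u|^2\lesssim\int\E_V(u)$ for compactly supported $u$, by \cite[Lemma 4.2]{DI22}.

\begin{thm}[Bounds in the lower Agmon distance]\label{BpThm}
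Let $\LV$ be weakly coupled, let $V\in\Bp\cap\ND$ with $p>n/2$, and let $\eta$ be small in terms of $n,\lambda,\Lambda$.
\begin{itemize}
\item[(a)] We have $m\lesssim\um$ and $N\lesssim1+\ud$. If $m\simeq\um$, then $N(x,y)\simeq1+\ud(x,y)$ for $x\ne y$, and $d_\theta\simeq\ud$ for each fixed $\theta$.
\item[(b)] A bound $|\Ga^V(x,y)|\le Ce^{-\eps\ud(x,y)}|x-y|^{2-n}$ holds for some $C,\eps>0$ and all $x\neq y$ if and only if $m\simeq\um$. This is the case if $V\in\NC$.
\item[(c)] For each $\delta>0$ there are $c,C>0$ such that, whenever $|x-y|\ge1/\um(y)$, some matrix weight $Z\le\delta\,\um^2I$ satisfies
$|\Ga^{V+Z}(x,y)|\ge c\,e^{-C\ud(x,y)}|x-y|^{2-n}$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Testing \eqref{Phi} with the vector in \eqref{kato} gives $m\lesssim\um$.
Let $0<\tau\le1$, and cut an almost shortest path into pieces of small $\um$-length.
Since $\um$ varies slowly, we get points $y=z_0,\dots,z_M=x$ with
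\begin{equation}\label{seq}
|z_j-z_{j+1}|\le\min\{t_j,t_{j+1}\},\qquad t_j=\tau/\um(z_j),\qquad M\le C_\tau(1+\ud(x,y)).
\end{equation}
For small $\tau$ this is a chain, so $N\lesssim1+\ud$.
If $m\simeq\um$, then adjacent points are at bounded $\ud$-distance, so $\ud\lesssim N$.
Moreover, \eqref{umlow} then gives $m_\theta\simeq\um$.

(b) If $m\simeq\um$, the bound follows from (a) and Theorem \ref{upper}.
For the other two assertions it suffices, by \eqref{umlow}, to show that $r\inf_{B(x,r)}\um\lesssim1$ whenever $r<\rho(x)$.
Let $f$ be an $\eta$-guide on $B(x,\Theta r)$, with $\Theta$ large and $\eta<1/\Theta$ small.

Suppose that the bound holds.
Lemma \ref{trans}, with $s=r$, $Z=0$ and $\kappa=1$, shows that the average of $|\Ga^V|$ over $B(x,r)\times B(x,r)$ is at least $cr^{2-n}$.
So $\int|\Ga^V(z,\xi)|\,d\xi\gtrsim r^2$ for some $z\in B(x,r)$.
By the assumed bound and \eqref{umlow}, this integral is at most $C\um(z)^{-2}$, as required.

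Suppose instead that $V\in\NC$.
Since $\int_{B(x,r)}b^2\le8\eta r^n$, we have $|f|=1$ on half of $B(x,r/2)$.
Apply \cite[Lemma 4.2]{DI22} to $\zeta f$, where $\zeta$ is a standard cutoff for $B(x,r/2)$ in $B(x,r)$.
This gives $r^n\inf_{B(x,r)}\um^2\lesssim r^{n-2}$.

(c) Take a shortest sequence satisfying \eqref{seq}.
Nonconsecutive points then satisfy $|z_j-z_k|>\min\{t_j,t_k\}$, so the balls $B(z_j,t_j)$ have bounded overlap.
Define $B_j$ and $r_j$ from them as in Step 1 of the proof of Theorem \ref{lower}.
Since $t_j\simeq t_{j+1}$, condition (a) of Lemma \ref{relay} holds with $C_0$ independent of $\tau$.
By \eqref{kato}, there are constant $\eta'$-guides on $B(z_j,C\Theta t_j)$, with $\eta'\to0$ as $\tau\to0$.
Apply Lemma \ref{trans} with $Z=0$, with $s=r=2\max\{t_j,t_{j+1}\}$ for the interior links and $s=0$ at the two ends.
This gives condition (b) for $U=V$, if $\Theta$ is large and then $\tau$ is small.
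Lemma \ref{relay} yields $Z\le C\kappa\tau^{-2}\um^2I$ with $|\Ga^{V+Z}(x,y)|\ge(c\kappa)^{M+1}r_0^{2-n}$.
Since $r_0\le|x-y|$, it remains to take $\kappa$ small in terms of $\delta$.
\end{proof}

By (a) and the last assertion of (b), which concern only $V$, Theorem \ref{general} contains the upper bound \cite[Theorem 8.4]{DI22}.

\appendix
\section{A Fundamental Matrix That Vanishes}

The example below rests on a sign change of a transported eigenvector, the real form of Berry's phase \cite{Ber84}.

\begin{prop}[Failure of every pointwise lower bound]\label{zero}
Let $n\ge3$ and $d=2$. There is a matrix weight with $I\le V\le CI$, and there are points $x\ne y$, such that the fundamental matrix of $-\Delta+V$ satisfies $\Ga^V(x,y)=0$.
\end{prop}

Such a weight belongs to $\Bp\cap\ND\cap\NC$ for every $p$.

\begin{proof}
Let $R_2$ and $R_3$ be the reflections of $\R^n$ that change the signs of $\xi_2$ and $\xi_3$. Put
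\[
S_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S_3=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad v(t)=\begin{pmatrix}\cos\pi t\\ \sin\pi t\end{pmatrix}.
\]
Let $\Sigma=\{0<\xi_1<1\}$, and let $T=(0,1)\times\omega$, where $\omega\subset\R^{n-1}$ is a ball whose closure lies in $\{\xi_2>0,\ \xi_3>0\}$.
Put $P=I-v(\xi_1)\otimes v(\xi_1)$ on the tube $T$.
Extend $P$ to the tubes $R_2T$, $R_3T$ and $R_2R_3T$ by the rules $P(R_i\xi)=S_iP(\xi)S_i$.
These rules are consistent, because $S_2S_3=-S_3S_2$.
Put $P=I$ on the rest of $\Sigma$, and $P=0$ outside $\Sigma$.

Let $V_k=I+kP$ for $k\ge0$, and let $x=(2,0,\dots,0)$ and $y=(-1,0,\dots,0)$.
Both reflections fix $x$ and $y$, so $\Ga^{V_k}(x,y)$ commutes with $S_2$ and $S_3$.
It therefore equals $\gamma(k)I$ for a real number $\gamma(k)$. Clearly $\gamma(0)>0$.

Let $e_1,e_2$ be the standard basis of $\R^2$, let $g=\one_{B(y,1/2)}$, and let $u_k\in W^{1,2}(\R^n;\R^2)$ solve $(-\Delta+V_k)u_k=ge_1$.
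The mean value property for $-\Delta+1$ near $y$ gives $u_k(x)=c_0\gamma(k)e_1$, with $c_0>0$ independent of $k$.
The same property near $x$ expresses $u_k(x)$ as a fixed multiple of an average of $u_k$.
Since $u_k$ depends continuously on $k$ in $W^{1,2}$, the function $\gamma$ is continuous.

As $k\to\infty$, both $\|u_k\|_{W^{1,2}}$ and $k\int|Pu_k|^2$ stay bounded.
So $u_k$ converges weakly to the unique $u$ in $\mathcal H=\{w\in W^{1,2}:Pw=0\}$ with
\[
\int\ip{Du,Dw}+\ip{u,w}=\int g\,w^1\qquad\text{for all }w\in\mathcal H,
\]
and $u_k(x)\to u(x)$.

Let $\Omega$ be the connected Lipschitz domain formed by the half-spaces $\{\xi_1<0\}$ and $\{\xi_1>1\}$, joined by $T$ and $R_2T$.
Define a Lipschitz unit field $E$ on $\Omega$ to be $e_1$ on the first half-space, $-e_1$ on the second, $v(\xi_1)$ on $T$, and $S_2v(\xi_1)$ on $R_2T$.
Put $\Omega'=R_3\Omega$ and $E'=S_3E\circ R_3$.
On the faces of $\Sigma$, an element of $\mathcal H$ has trace parallel to $e_1$ at the ends of $T$ and $R_2T$, parallel to $e_2$ at the ends of the other two tubes, and zero elsewhere.
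Hence
\[
\mathcal H=\{\varphi E:\varphi\in W^{1,2}_0(\Omega)\}\oplus\{\varphi'E':\varphi'\in W_0^{1,2}(\Omega')\},
\]
and the sum is orthogonal in $W^{1,2}$.
It follows that $u=\varphi E$, where $\varphi\in W^{1,2}_0(\Omega)$ solves $-\Delta\varphi+(1+\pi^2\one_\Sigma)\varphi=g$.
By the strong maximum principle, $\varphi(x)>0$.
Since $E(x)=-e_1$, we get $\gamma(k)<0$ for large $k$.
So $\gamma(k)=0$ for some $k$, and we take $V=V_k$.
\end{proof}

\end{document}
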